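\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\EE}{\mathcal E}
\newcommand{\RR}{\mathcal R}
\newcommand{\BB}{\mathcal B}
\newcommand{\NN}{\mathcal N}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\subseteq}
\newcommand{\one}{\mathbf 1}
\newcommand{\csta}{c_{\mathsf{STA}}}
\newcommand{\cinf}{c_{\mathsf{INF}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Upper large deviations for power-weighted edge lengths]{A short proof of the upper large deviations for power-weighted edge lengths in spatial random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirsch and Willhalm determined the upper large deviations of the sum $\sum_e|e|^\alpha$, $\alpha>d$, for a class of networks built on a Poisson process in $\R^d$. We give a short proof of their theorem from Hoeffding's inequality and Mecke's formula. A single two-sided estimate for the nodes without long edges serves both the upper and the lower bound. The proof needs fewer hypotheses than the original one, and so it also covers the directed spanning forest.
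\end{abstract}

\maketitle

\section{Introduction}

In a network whose nodes are located in space, the cost of a link is often a power of its length. For networks built on a Poisson process by a local rule, the total cost in a large window obeys a law of large numbers \cite{PY}. One would then like to know how unlikely it is that the cost exceeds its typical value by a fixed proportion.

The answer depends on how the excess arises. For light-tailed functionals it is spread over the whole window, and general large deviation principles are available \cite{SY}. For heavier tails it condenses on a small part of the system. This is classical for sums of independent stretched exponential variables \cite{Nagaev}, and it was established for the edge count of the Gilbert graph in \cite{CH}. Hirsch and Willhalm \cite{HW} treated the sum of the $\alpha$th powers of the edge lengths for $\alpha>d$, in a class of networks that contains the $k$-nearest neighbor graphs and planar circle-based $\beta$-skeletons. Their main theorem says that, in a window of side $n$, the upper tail decays at speed $n^{d^2/\alpha}$, with a rate given by a volume minimization problem. Distributional limits for the individual longest edges in related graphs were recently obtained in \cite{SST}.

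The proof in \cite{HW}, which is the only one known to us, goes through seven lemmas. Its upper bound uses a concentration inequality for Poisson functionals \cite{BP}. Its lower bound makes the condensate independent of the bulk. This requires separating layers of occupied boxes, estimates of boundary effects, a law of large numbers for binomial processes together with a moment condition, and a proof that the region which must stay empty is bounded.

The purpose of this note is to prove the full theorem without these steps. The starting point is that, since $\alpha>d$, the nodes of a cube of side $L$ that have no edge longer than $L$ carry weight $O(L^\alpha)$ \emph{deterministically}, however many of them there are. Hoeffding's inequality then shows that the bulk deviates from its mean, in either direction, with a probability far smaller than that of a condensate. Hence the lower bound needs no independence between the two: we plant the condensate and subtract the probability that the bulk is atypical. A second subtraction allows us to ignore everything far from the condensate. As a by-product, two hypotheses of \cite{HW} become unnecessary.

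Several ingredients come from earlier work. We keep the division into bulk and condensate, which \cite{HW} adapted from \cite{Chatterjee,CH}. Our count of exceptional cubes, the first-moment bound for the condensate, and the planting of a perturbed configuration are versions of the arguments in \cite[Lemmas 8, 9, 11 and 13]{HW}; numbers refer to the arXiv version. Splitting a locally dependent sum into independent ones goes back to Hoeffding \cite{Hoeffding}, see also \cite{Janson}. Integrating a deterministic bound on the number of long edges is familiar from minimal spanning trees \cite{Steele}. No result of \cite{HW} is used in the proof.

Section \ref{sec_model} sets up the model and states the theorem. Section \ref{sec_app} applies it to the directed spanning forest, and Section \ref{sec_proof} contains the proof.

\section{Model and main result}\label{sec_model}

We first fix notation. Let $d\ge1$. We write $|\cdot|$ for both the Euclidean norm and Lebesgue measure, $B_t(x)$ for the closed ball, and $Q_n\coloneqq[-n/2,n/2]^d$. Let $\mathbf N$ be the family of locally finite subsets of $\R^d$, and $\mathbf N_0$ the family of those that contain $0$. For $\psi\in\mathbf N$ put $\psi(W)\coloneqq\#(\psi\cap W)$. Throughout, $X$ is a Poisson process of intensity $1$ on $\R^d$.

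A network is specified by a measurable rule that assigns to each $\psi\in\mathbf N_0$ the set $\EE(\psi)\su\psi\setminus\{0\}$ of out-neighbors of the origin. The out-neighbors of $x\in\psi\in\mathbf N$ are $\EE_x(\psi)\coloneqq\EE(\psi-x)+x$. The \emph{score} of $x$ is the total weight of its outgoing edges,
\[
\xi_x(\psi)\coloneqq\sum_{y\in\EE_x(\psi)}w_\psi(x,y)\,|x-y|^\alpha,
\qquad
w_\psi(x,y)\coloneqq
\begin{cases}
1&\text{(directed)},\\
1-\frac12\one\{x\in\EE_y(\psi)\}&\text{(undirected)},\\
\frac12\one\{x\in\EE_y(\psi)\}&\text{(bidirected)}.
\end{cases}
\]
We fix any one of the three variants and set
\[
H_n\coloneqq\frac1{n^d}\sum_{x\in X\cap Q_n}\xi_x(X),
\qquad
\mu_\alpha\coloneqq\E[\xi_0(X\cup\{0\})].
\]
The following conditions are taken from \cite{HW}.

\begin{enumerate}
\item \emph{Scale invariance.} $\EE(\tau\psi)=\tau\EE(\psi)$ for all $\psi\in\mathbf N_0$ and $\tau>0$.

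\item \textbf{(FIN2)} There is a constant $c_{\mathsf{FIN2}}$ such that, for all $\psi\in\mathbf N$ and $t>0$, at most $c_{\mathsf{FIN2}}$ points of $\psi\cap B_t(0)$ have an outgoing edge longer than $t$. By translation, the same then holds for every ball of radius $t$.

\item \textbf{(STA)} There are cones $S_1,\dots,S_{I_d}$ of positive volume with apex $0$ that cover $\R^d$, and a constant $\csta\ge1$, with the following property. For $\eta\in\mathbf N_0$ put
\[
\mathcal S_i(\eta)\coloneqq\csta\inf\{t>0\colon\eta(S_i\cap B_t(0))\ge\csta\},
\qquad
\BB\coloneqq\bigcup_{i\le I_d}\big(S_i\cap B_{\mathcal S_i(\eta)}(0)\big).
\]
Then there is a set $\theta$ with $0\in\theta\su\eta\cap\BB$ and $\#\theta\le I_d\csta$ such that the origin has the same out-neighbors and the same in-neighbors in $\psi\cup\mathcal A$ as in $\eta$, whenever $\theta\su\psi\su\eta\cap\BB$ and $\mathcal A\su\R^d\setminus\BB$ is finite.

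\item \textbf{(CON)} For each $m\ge1$ there is a Lebesgue null set $N_m$ of $m$-point configurations such that, for every finite $\psi\notin\NN\coloneqq\bigcup_mN_m$, the directed graph on $\psi$ is unchanged by all sufficiently small displacements of its points.

\item \textbf{(INF)} There is $\cinf>0$ such that, for $\psi\in\mathbf N_0$ with $\#\psi\ge\cinf$ and $\theta\in\mathbf N$, we have $\EE(\psi)\su\EE(\psi\cup\theta)$ if and only if $\EE(\psi)\su\EE(\psi\cup\{y\})$ for all $y\in\theta$.
\end{enumerate}

We use (STA) only through the existence of a measurable radius $\RR\colon\mathbf N_0\to[0,\infty]$ and constants $k,c_0,C_0>0$ with the following two properties.

\begin{enumerate}
\item[\textbf{(L1)}] For $t>0$, whether $\RR(\eta)\le t$ depends only on $\eta\cap B_t(0)$, and $\P(\RR(X\cup\{0\})>t)\le C_0e^{-c_0t^d}$.
\item[\textbf{(L2)}] For each $\eta\in\mathbf N_0$ there is $\theta$ with $0\in\theta\su\eta\cap B_{\RR(\eta)}(0)$ and $\#\theta\le k$ such that $\EE(\psi)=\EE(\eta)$ and $\xi_0(\psi)=\xi_0(\eta)$ for all finite $\psi$ with $\theta\su\psi\su\eta$.
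\end{enumerate}
To derive them from (STA), take $\RR\coloneqq\max_i\mathcal S_i$. Then $\RR(\eta)>t$ if and only if one of the sets $S_i\cap B_{t/\csta}(0)$ contains fewer than $\csta$ points of $\eta$. These sets have volume proportional to $t^d$, which gives (L1). For (L2), write $\psi=(\psi\cap\BB)\cup(\psi\setminus\BB)$.

Next we describe the rate. For $\vp\su\psi\in\mathbf N$, let $V(\vp,\psi)\coloneqq\vp\cup\bigcup_{z\in\vp}\EE_z(\psi)$. The \emph{influence zone}
\[
A(\vp,\psi)\coloneqq\big\{y\in\R^d\colon\EE_x(\psi)\not\su\EE_x(\psi\cup\{y\})\text{ for some }x\in V(\vp,\psi)\big\}
\]
consists of the locations at which one more point destroys an edge starting in $V(\vp,\psi)$. For finite $\psi$ let $D(\psi)\coloneqq\{y\colon\psi\cup\{y\}\in N_{\#\psi+1}\}$, and let $\NN'$ consist of $\NN$ and all finite $\psi$ with $|D(\psi)|>0$. By Fubini's theorem, the $m$-point configurations in $\NN'$ form a null set for every $m$. Finally, put
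\[
B\coloneqq\Big\{(\vp,\psi)\colon\vp\su\psi\in\mathbf N\setminus\NN',\ \cinf\le\#\psi<\infty,\ \sum_{x\in\vp}\xi_x(\psi)\ge1\Big\},
\qquad
\Gamma\coloneqq\inf_{(\vp,\psi)\in B}|A(\vp,\psi)|.
\]
The values $\Gamma=0$ and $\Gamma=\infty$ are allowed.

\begin{theorem}[Upper large deviations]\label{thm}
Let $\alpha>d$ and $r>0$. Suppose that $\EE$ is scale invariant and satisfies \textup{(FIN2)}, \textup{(CON)} and \textup{(INF)}. Suppose also that \textup{(STA)} holds, or merely \textup{(L1)} and \textup{(L2)}. Then
\[
\lim_{n\to\infty}\frac1{n^{d^2/\alpha}}\log\P(H_n>\mu_\alpha+r)=-\Gamma r^{d/\alpha}.
\]
\end{theorem}

This contains \cite[Theorem 1]{HW}. That theorem assumes in addition that inserting a point changes the out-neighbors of boundedly many nodes, a condition called (FIN), and that no cone has a boundary piece parallel to a coordinate axis.

\begin{remark}
In \cite{HW}, condition (STA) is written as an identity between sets of in- and out-neighbors, and it is applied with the orientations preserved; see the start of the proof of Lemma 9 there. We have spelled out this meaning, as the theorem would fail if only the union of the two sets were preserved. For example, join consecutive points of the line, directing the edges to the right in finite configurations and both ways in infinite ones. For the bidirected score $B$ is then empty, whereas $H_n$ is the same as for the rule that always uses both directions, which has a finite rate.
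\end{remark}

\section{Application of Theorem \ref{thm}}\label{sec_app}

For $k$-nearest neighbor graphs and $\beta$-skeletons, the conditions are checked in \cite[Section 3]{HW}. The \emph{directed spanning forest} \cite{BB} violates (FIN), and \cite[Remark 2]{HW} suggests that the same asymptotics may nevertheless hold for it. We confirm this.

Order $\R^d$ lexicographically, starting with the last coordinate. Each node sends one edge to the nearest larger node, if there is one, with ties in distance resolved by the same order. We use the directed score.

\begin{enumerate}
\item The rule is scale invariant.
\item Two nodes whose outgoing edges are longer than $t$ are more than $t$ apart, since one is a candidate for the other. A volume comparison gives (FIN2).
\item Let $\RR(\eta)$ be the length of the edge leaving $0$, or $\infty$ if there is none. Then (L1) holds with $\P(\RR(X\cup\{0\})>t)=e^{-|B_t(0)|/2}$, and (L2) holds with $\theta=\{0\}\cup\EE(\eta)$.
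\item For (CON), let $N_m$ consist of the configurations in which two last coordinates or two interpoint distances coincide.
\item An edge is destroyed exactly when some added point is a better candidate for its starting node. Hence (INF) holds with $\cinf=1$.
\end{enumerate}
Thus Theorem \ref{thm} applies to the directed spanning forest in every dimension.

\section{Proof of Theorem \ref{thm}}\label{sec_proof}

We prove the upper bound in Section \ref{sec_up} and the lower bound in Section \ref{sec_low}. Two standard tools are used. Hoeffding's inequality \cite[Theorem 2]{Hoeffding} states that independent random variables $Y_1,\dots,Y_N$ with values in $[0,b]$ satisfy
\[
\P\Big(\Big|\sum_{i\le N}(Y_i-\E Y_i)\Big|\ge u\Big)\le2e^{-2u^2/(Nb^2)},\qquad u>0.
\]
Mecke's formula \cite[Theorem 4.4]{LP} states that, for measurable $f\ge0$ and $l\ge1$,
\[
\E\sum_{\psi\su X,\ \#\psi=l}f(\psi,X)
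=\frac1{l!}\int_{(\R^d)^l}\E f\big(\{x_1,\dots,x_l\},X\cup\{x_1,\dots,x_l\}\big)\,dx_1\cdots dx_l .
\]

For $x\in X$, let $R_x\coloneqq\RR(X-x)$, and let $\ell_x$ be the length of the longest edge leaving $x$, or $0$ if there is none. By (L2), there is a set $\theta_x\su X\cap B_{R_x}(x)$ of at most $k$ points, among them $x$, such that
\begin{equation}\label{eq_witness}
\EE_x(\psi)=\EE_x(X)\quad\text{and}\quad\xi_x(\psi)=\xi_x(X)
\qquad\text{for all finite $\psi$ with }\theta_x\su\psi\su X.
\end{equation}
In particular $\EE_x(X)\su\theta_x$, so that $\ell_x\le R_x$ and $\xi_x(X)\le k\ell_x^\alpha$. In the same way $\xi_0\le k\RR^\alpha$, and hence $\mu_\alpha<\infty$ by (L1). By Mecke's formula and (L1), the event $F_n(u)\coloneqq\{R_x\le u\text{ for all }x\in X\cap Q_{3n}\}$ satisfies
\begin{equation}\label{eq_radius}
\P(F_n(u)^c)\le C_0(3n)^de^{-c_0u^d}.
\end{equation}

From now on $n$ is large, and $c,C$ denote positive constants that depend only on the model and $\alpha$ and may change between occurrences. We use the scales
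\[
s_n\coloneqq n^{d^2/\alpha},
\qquad
m_n\coloneqq\lceil s_n/(\log n)^2\rceil,
\qquad
L\coloneqq n/\lfloor n/(\log n)^3\rfloor\sim(\log n)^3 .
\]
A sequence of events is \emph{negligible} if its probabilities $p_n$ satisfy $s_n^{-1}\log p_n\to-\infty$. The \emph{condensate} is
\[
\Phi_n\coloneqq\{x\in X\cap Q_n\colon\ell_x>L\}.
\]
Both bounds rest on the following lemma, which is proved at the end of Section \ref{sec_up}.

\begin{lemma}[Small condensate and typical bulk]\label{lem_bulk}
There is a constant $C$ such that, for every $\eps>0$, the complement of
\[
E_n\coloneqq\{\#\Phi_n\le Cm_n\}\cap\Big\{\Big|\sum_{x\in(X\cap Q_n)\setminus\Phi_n}\xi_x(X)-\mu_\alpha n^d\Big|\le\eps n^d\Big\}
\]
is negligible.
\end{lemma}

\subsection{Upper bound}\label{sec_up}

By Lemma \ref{lem_bulk}, the excess is carried by so few points that a union bound over their positions is affordable.

\begin{proof}[Proof of the upper bound of Theorem \ref{thm}]
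Fix $\eps\in(0,r)$ and put $t\coloneqq(r-\eps)n^d$. The events $E_n$, $F_n(n)$ and $\{X(Q_n)\ge\cinf\}$ have negligible complements. Suppose that all three occur and that $H_n>\mu_\alpha+r$.

Take $\vp\coloneqq\Phi_n$, so that $\sum_{x\in\vp}\xi_x(X)\ge t$. The set $V(\vp,X)$ lies in $Q_{3n}$ and has at most $k\#\vp$ points. Let $\psi$ be the union of the sets $\theta_x$, $x\in V(\vp,X)$, together with any $\lceil\cinf\rceil$ points of $X\cap Q_n$. By \eqref{eq_witness}, we have $V(\vp,\psi)=V(\vp,X)$, and each point of this set has the same out-neighbors and score in $X$, in $\psi$, and in $\psi\cup\{y\}$ for every $y\in X$. Therefore
\begin{equation}\label{eq_pair}
\vp\su\psi\su X\cap Q_{5n},\qquad
\cinf\le\#\psi\le Cm_n,\qquad
\sum_{x\in\vp}\xi_x(\psi)\ge t,\qquad
X\cap A(\vp,\psi)=\emptyset .
\end{equation}

We bound the expected number of pairs satisfying \eqref{eq_pair}. For Lebesgue almost every configuration $\psi$ of $l\ge\cinf$ points, $t^{-1/\alpha}\psi\notin\NN'$. If moreover $\vp\su\psi$ and $\sum_{x\in\vp}\xi_x(\psi)\ge t$, then scale invariance gives $(t^{-1/\alpha}\vp,t^{-1/\alpha}\psi)\in B$, and hence $|A(\vp,\psi)|\ge\Gamma t^{d/\alpha}$. There are $2^l$ choices of $\vp$, so by Mecke's formula the expected number is at most
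\[
\sum_{l\le Cm_n}\frac{2^l(5n)^{dl}}{l!}\,e^{-\Gamma t^{d/\alpha}}
\le e^2(5n)^{dCm_n}e^{-\Gamma(r-\eps)^{d/\alpha}s_n}.
\]
Since $m_n\log n=o(s_n)$, we obtain $\limsup_ns_n^{-1}\log\P(H_n>\mu_\alpha+r)\le-\Gamma(r-\eps)^{d/\alpha}$. Now let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_bulk}]
Partition $Q_n$ into $(n/L)^d$ cubes of side $L$. For $0<t\le L$, such a cube $Q$ is covered by $C(L/t)^d$ balls of radius $t$, so (FIN2) gives
\begin{equation}\label{eq_count}
\#\{x\in X\cap Q\colon\ell_x>t\}\le C(L/t)^d .
\end{equation}
Since $\alpha>d$, it follows that
\begin{equation}\label{eq_cube}
\sum_{x\in X\cap Q,\ \ell_x\le L}\xi_x(X)
\le k\int_0^L\alpha t^{\alpha-1}\,\#\{x\in X\cap Q\colon\ell_x>t\}\,dt
\le CL^\alpha .
\end{equation}
Call $Q$ \emph{bad} if $R_x>L$ for some $x\in X\cap Q$, and put
\[
Y_Q\coloneqq\sum_{x\in X\cap Q}\xi_x(X)\one\{R_x\le L\}.
\]
By (L1) and \eqref{eq_witness}, both $Y_Q$ and the event that $Q$ is bad are determined by the points of $X$ in the concentric cube of side $3L$. Color the cubes with $3^d$ colors according to their grid coordinates modulo $3$. Within one color, the pairs $(Y_Q,\one\{Q\text{ is bad}\})$ are then independent.

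We first consider $\sum_QY_Q$. By Mecke's formula and dominated convergence, its mean is
\[
n^d\,\E\big[\xi_0(X\cup\{0\})\one\{\RR(X\cup\{0\})\le L\}\big]=(\mu_\alpha+o(1))n^d .
\]
As $\ell_x\le R_x$, the bound \eqref{eq_cube} gives $0\le Y_Q\le CL^\alpha$. Each color has at most $n^d$ cubes, so Hoeffding's inequality, applied to each color, yields
\begin{equation}\label{eq_hoeffding}
\P\Big(\Big|\sum_QY_Q-\mu_\alpha n^d\Big|>\frac\eps2n^d\Big)\le2\cdot3^d\exp\big(-c\eps^2n^d/L^{2\alpha}\big).
\end{equation}

Next we count the bad cubes. As in \eqref{eq_radius}, a given cube is bad with probability at most $C_0L^de^{-c_0L^d}$. Among any $3^dm_n$ cubes there are $m_n$ of one color, so a union bound gives
\begin{equation}\label{eq_bad}
\P(\text{at least $3^dm_n$ cubes are bad})\le\big(C_0n^de^{-c_0L^d}\big)^{m_n}.
\end{equation}

The events in \eqref{eq_hoeffding} and \eqref{eq_bad} are negligible, because $s_n=o(n^d/L^{2\alpha})$, $\log n=o(L^d)$ and $s_n=o(m_nL^d)$. Suppose that neither occurs. Every point of $\Phi_n$ lies in a bad cube, so \eqref{eq_count} with $t=L$ gives $\#\Phi_n\le Cm_n$. The sum in the definition of $E_n$ differs from $\sum_QY_Q$ only by the scores of the points with $\ell_x\le L<R_x$. These points also lie in bad cubes, so by \eqref{eq_cube} they contribute at most $Cm_nL^\alpha=o(n^d)$. Hence $E_n$ occurs.
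\end{proof}

\subsection{Lower bound}\label{sec_low}

We plant an enlarged copy of a pair in $B$. Poisson points can match this copy only approximately, so we need the following observation, which is proved afterwards.

\begin{lemma}[Continuity in a bounded region]\label{lem_cont}
Let $(\vp,\psi)\in B$ and let $W$ be a ball. As functions of the positions of the points, $\sum_{x\in\vp}\xi_x(\psi)$ and $|A(\vp,\psi)\cap W|$ are continuous at $(\vp,\psi)$.
\end{lemma}

\begin{proof}[Proof of the lower bound of Theorem \ref{thm}]
We may assume that $\Gamma<\infty$. Fix $\eps>0$ and $(\vp,\psi)\in B$ with $a\coloneqq|A(\vp,\psi)|<\infty$. Choose $K$ so large that $\psi\su B_{K-1}(0)$ and $c_0K^d>a$, and put
\[
W\coloneqq B_{2K}(0),\qquad\tau\coloneqq\big((r+2\eps)n^d\big)^{1/\alpha}.
\]
Note that $\tau^d=(r+2\eps)^{d/\alpha}s_n$, $L=o(\tau)$ and $\tau=o(n)$. For large $n$, the balls $B_1(\tau x)$, $x\in\psi$, are therefore more than $L$ apart and lie in $B_{K\tau}(0)\su Q_n$.

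With a positive probability that does not depend on $n$, each of these balls contains exactly one point of $X$. In that case, let $\psi'$ be the set of these points and $\vp'$ the subset corresponding to $\vp$. The pair $(\vp'/\tau,\psi'/\tau)$ arises from $(\vp,\psi)$ by displacements of size at most $1/\tau$. So Lemma \ref{lem_cont} and scale invariance give, uniformly in the positions of the points,
\begin{equation}\label{eq_planted}
\sum_{x\in\vp'}\xi_x(\psi')\ge(1-o(1))\tau^\alpha>(r+\eps)n^d,
\qquad
|A(\vp',\psi')\cap\tau W|\le(a+o(1))\tau^d .
\end{equation}
Let $G_n$ be the event that each of the balls contains exactly one point and that $X\cap A(\vp',\psi')\cap\tau W=\emptyset$. By definition, $A(\vp',\psi')$ contains no point of $\psi'$. Conditioning on the process inside the balls, we thus get $\P(G_n)\ge e^{-(a+o(1))\tau^d}$. By Lemma \ref{lem_bulk}, \eqref{eq_radius} and the choice of $K$, both $\P(E_n^c)$ and $\P(F_n(K\tau)^c)$ are $o(\P(G_n))$. Hence
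\begin{equation}\label{eq_subtract}
\P\big(G_n\cap E_n\cap F_n(K\tau)\big)\ge e^{-(a+o(1))\tau^d}.
\end{equation}

We claim that $H_n>\mu_\alpha+r$ on this intersection. For $x\in V(\vp',\psi')$,
\begin{equation}\label{eq_survive}
\EE_x(\psi')\su\EE_x(X\cap\tau W)=\EE_x(X).
\end{equation}
The inclusion follows from (INF), because $X\cap\tau W$ contains $\psi'$ and avoids $A(\vp',\psi')$. The equality follows from \eqref{eq_witness}, because $\theta_x\su B_{K\tau}(x)\su\tau W$.

Consider the unordered pairs $\{x,y\}$ with $x\in\vp'$ and $y\in\EE_x(\psi')$. Both points lie in $V(\vp',\psi')$, so by \eqref{eq_survive} every edge between them in $\psi'$ is also present in $X$. The total weight of the edges between $x$ and $y$ is nondecreasing in their number: for zero, one and two edges it equals $|x-y|^\alpha$ times $(0,1,2)$ in the directed case, $(0,1,1)$ in the undirected case, and $(0,0,1)$ in the bidirected case. Moreover, every edge of $X$ between $x$ and $y$ starts in $\Phi_n$, since $x,y\in Q_n$ and $|x-y|>L$. Summing over the pairs and using \eqref{eq_planted}, we obtain
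\[
\sum_{x\in\Phi_n}\xi_x(X)\ge\sum_{x\in\vp'}\xi_x(\psi')>(r+\eps)n^d .
\]
On $E_n$ the other points of $X\cap Q_n$ contribute at least $(\mu_\alpha-\eps)n^d$, which proves the claim.

By \eqref{eq_subtract}, it follows that $\liminf_ns_n^{-1}\log\P(H_n>\mu_\alpha+r)\ge-a(r+2\eps)^{d/\alpha}$. It remains to let $\eps\downarrow0$ and to take the infimum of $a$ over $B$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_cont}]
Since $\psi\notin\NN$, small displacements leave the graph on $\psi$ unchanged, so the scores are continuous. Since $|D(\psi)|=0$, almost every $y\in W\setminus\psi$ satisfies $\psi\cup\{y\}\notin\NN$. For each such $y$, sufficiently small displacements of $\psi$ also leave the graph on $\psi\cup\{y\}$ unchanged, and so they do not affect whether $y$ belongs to the influence zone. Dominated convergence on $W$ gives the second assertion.
\end{proof}

\end{document}
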